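\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypo}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbf F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\W}{\overline W}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1. #2.}\par\noindent}

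\begin{document}

\title[Self-avoiding networks and nonlinear elasticity]{From self-avoiding polymer networks to nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a random cross-linked network in $\R^d$, $d\ge2$, whose monomers are hard spheres: any two of them exclude each other, however far apart they are along the network. The first main result is the thermodynamic limit of this model at every positive temperature. The Helmholtz free energy converges, and the Gibbs measures almost surely satisfy a large deviation principle. On injective deformations the rate functional is a hyperelastic energy. Its density is quasiconvex, and it is infinite when the Jacobian falls below the close-packing volume, although the Hamiltonian contains no volumetric term. Where the body overlaps itself the functional is nonlocal, and we identify it there as well. The second main result is that, for repulsive interactions, overlap has a strictly positive cost per unit volume. Consequently, a sample under uniform traction concentrates on deformations that are injective almost everywhere. The main tool is an interpolation between two configurations which preserves the hard-core constraint.
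\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{Steric effects and nonlinear elasticity}

A continuum model of rubber has to resist compression. Its energy density should become infinite when the Jacobian of the deformation is too small, and different parts of the body should not occupy the same place \cite{Ball,CN}. In polymer physics these two requirements have a common origin: monomers have a volume. A network with excluded volume is the starting point of the theory of Deam and Edwards \cite{DE}, and of the tethered models of Kantor, Kardar and Nelson \cite{KKN}.

Nonlinear elasticity was derived from Gibbs measures by Koteck\'y and Luckhaus \cite{KL} on periodic lattices, and by Cicalese, Gloria and Ruf \cite{CGR} on random graphs; see \cite{ACG} for ground states. In these works the interactions are finite, and they only couple particles that are close in the \emph{reference} configuration. The article \cite{CGR} does begin with a self-avoiding network. In the model that it analyzes, however, resistance to compression comes from a phenomenological volumetric term, which has to be bounded by a power of the Jacobian. The resulting energy density is finite even for a total collapse. The authors single out this growth condition as the essential restriction of their method.

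In the present article we keep the steric interaction itself, in the form of a hard core between all pairs of monomers. This raises two difficulties. First, which monomers interact now depends on the deformation, so that distant parts of the network may be coupled. Second, the proofs in \cite{KL,CGR} change boundary values by taking convex combinations of two configurations. Such a combination does not respect the hard core. It does not even have bounded density, so it cannot be repaired by moving each particle a bounded distance. We overcome both difficulties and obtain a full large deviation principle, in any dimension and with no assumption of low density or of low or high temperature.

\subsection{Discrete free energies and Gibbs measures}

Fix $d\ge2$, an exponent $p>d$, an integer $R\ge d$, a constant $C_0\ge1$ and an inverse temperature $\beta>0$. Monomers are labelled by $\Z^d$. A network consists of a set $\B$ of unordered pairs of labels, called bonds, and of bond energies $f_{xy}=f_{yx}(-\,\cdot):\R^d\to[0,\infty)$ for $\{x,y\}\in\B$.

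\begin{hypo}\label{H1}
The network is random and has the following properties.
\begin{itemize}
\item[(i)] Bonds have length at most $R$. If $|x-y|=1$, then $x$ and $y$ are joined by a path of bonds in $\overline B_R(x)$.
\item[(ii)] For every bond and all $\xi,\zeta\in\R^d$,
\begin{gather*}
C_0^{-1}|\xi|^p-C_0\le f_{xy}(\xi)\le C_0(1+|\xi|^p),\\
|f_{xy}(\xi)-f_{xy}(\zeta)|\le C_0|\xi-\zeta|(1+|\xi|+|\zeta|)^{p-1}.
\end{gather*}
\item[(iii)] The law of the network is invariant under $R\Z^d$. Its restrictions to two sets at distance larger than $R$ are independent.
\end{itemize}
\end{hypo}

For a suitable $R$, this allows any connected periodic network of chains, to which one may add independent random cross-links and stiffnesses.

\begin{hypo}\label{H2}
The potential $V:\R^d\to(-\infty,+\infty]$ is even and equals $+\infty$ on $\{|z|<1\}$. On $\{|z|\ge1\}$ it is continuous and $|V(z)|\le C_0|z|^{-d-2}$.
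\end{hypo}

Pure hard spheres are included, and so is an attractive Lennard-Jones tail in dimension three. Both hypotheses are in force throughout. For a finite set $A$ of labels and $u:A\to\R^d$, let
\begin{equation}\label{e.H}
H(A,u):=\sum_{\{x,y\}\in\B,\ x,y\in A}f_{xy}(u(x)-u(y))+\sum_{\{x,y\}\subset A,\ x\ne y}V(u(x)-u(y)).
\end{equation}
We call $u$ \emph{$h$-separated} if $|u(x)-u(y)|\ge h$ for all $x\neq y$, and \emph{separated} if this holds with $h=1$. The energy is finite exactly on separated configurations.

Write $\|\cdot\|$ for the maximum norm and $Q_L:=\{y\in\R^d:\|y\|<L\}$. The close-packing density and volume are
\[
\rho_*:=\lim_{L\uparrow\infty}\frac{\max\{\#S:\ S\subset Q_L\text{ separated}\}}{|Q_L|},\qquad J_*:=\frac1{\rho_*}.
\]
For $d=3$ one has $J_*=1/\sqrt2$ by \cite{Hales}.

Let $D\subset\R^d$ be a bounded Lipschitz domain. The sample $\cL_\e$ is the set of vertices of the closed unit lattice cubes that meet $\overline D/\e$. Cutting out a sample may leave loose pieces near its surface. To prevent this, we add a bond of energy $|\xi|^p$ between any two labels of $\cL_\e$ at distance at most $R$, one of which is within $2R$ of $\Z^d\setminus\cL_\e$. We denote by $H_\e(u)$ the energy $H(\cL_\e,u)$ with these bonds included. Interpolating $u$ affinely on the standard triangulation of $\Z^d$, we set
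\[
\Pi_\e u:=\e u(\cdot/\e)\in C(\overline D):=C(\overline D,\R^d).
\]

A \emph{load} is a continuous functional $\cG:C(\overline D)\to\R$ such that
\[
\cG(v)\ge c|v(x_0)|-C(1+\osc_Dv)
\]
for some $x_0\in D$ and $c,C>0$. The Gibbs measure $\mu_{\e,\cG}$ is the law of $\Pi_\e u$ under
\[
\frac1{Z_{\e,\cG}}\exp\big(-\beta H_\e(u)-\beta\e^{-d}\cG(\Pi_\e u)\big)\dd u,
\]
where $Z_{\e,\cG}$ is the normalizing constant. The Helmholtz free energy is
\[
\mathcal E_\e(\cG):=-\frac{\e^d}\beta\log Z_{\e,\cG}.
\]

\subsection{Thermodynamic limit}

Several parts of the body may visit the same region of space, so the cell problem involves several networks. Let $\F=(F_1,\dots,F_k)\in GL(d)^k$. Take $k$ independent copies of the network, called \emph{sheets}, with labels $(i,z)\in\{1,\dots,k\}\times\Z^d$. Labels on different sheets are at infinite distance and share no bond, but they do interact through $V$ in \eqref{e.H}. Set
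\[
\varphi_\F(i,z):=F_iz,\qquad \rho(\F):=\sum_{i=1}^k\frac1{|\det F_i|},\qquad \cL(\F,L):=\{x:\ \varphi_\F(x)\in Q_L\}.
\]
Let $\partial\cL(\F,L)$ be the set of labels of $\cL(\F,L)$ within distance $R$ of a label outside it. We confine the spheres to $Q_L$ and clamp the boundary labels up to a distance $r$:
\begin{gather*}
\cB_r(\F,L):=\big\{u:\cL(\F,L)\to\overline Q_{L-1/2}\ :\ |u-\varphi_\F|\le r\text{ on }\partial\cL(\F,L)\big\},\\
X_r(\F,L):=-\frac1\beta\log\int_{\cB_r(\F,L)}e^{-\beta H(\cL(\F,L),u)}\dd u.
\end{gather*}

\begin{theorem}\label{th:W}
If $\rho(\F)\ne\rho_*$, there is a deterministic $\Phi(\F)$ such that, for every sufficiently large $r$, almost surely
\[
\lim_{L\uparrow\infty}\frac{X_r(\F,L)}{|Q_L|}=\Phi(\F).
\]
The function $\Phi$ is finite and continuous on $\{\rho<\rho_*\}$, and equals $+\infty$ on $\{\rho>\rho_*\}$. If $\rho(\F)=\rho_*$, the limit $\Phi(\F):=\lim_{\tau\downarrow1}\Phi(\tau\F)$ exists in $(-\infty,+\infty]$.

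The energy density $\W(F):=|\det F|\,\Phi(F)$, extended by $+\infty$ to singular matrices, is lower semicontinuous and has the following properties.
\begin{itemize}
\item[(i)] $\W(F)\ge\frac1C|F|^p-C$ for all $F$, and
\[
\begin{aligned}
\W(F)&=+\infty&&\text{if }|\det F|<J_*,\\
\W(F)&\le C_J(1+|F|^p)&&\text{if }|\det F|\ge J>J_*.
\end{aligned}
\]
\item[(ii)] $\int_{Q_1}\W(\nabla v)\ge|Q_1|\W(F)$ for all $v\in Fx+W_0^{1,p}(Q_1)$ with $\det\nabla v>0$ a.e.
\item[(iii)] If $V$ and the $f_{xy}$ are radial, then $\W(OF)=\W(F)$ for all $O\in O(d)$.
\end{itemize}
\end{theorem}

We next define the continuum functional. Since $p>d$, a map $v\in W^{1,p}(D)$ is continuous on $\overline D$ and differentiable almost everywhere. It sends null subsets of $\overline D$ to null sets and obeys the area formula \cite[Chapter~5]{FG}. Hence almost every $y\in\R^d$ is a \emph{regular value}: $v^{-1}(y)$ is a finite subset $\{x_1,\dots,x_k\}$ of $D$, at each point of which $v$ has an invertible differential. Put
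\[
\F_v(y):=(\nabla v(x_1),\dots,\nabla v(x_k)),
\]
with the convention $\Phi(\emptyset)=\rho(\emptyset)=0$. The order of the entries does not matter and can be chosen measurably. We say that $v$ has \emph{density at most $\rho$} if $|v^{-1}(Y)|\le\rho|Y|$ for all Borel sets $Y$. The image of Lebesgue measure under $v$ then has the density $\rho(\F_v)$. Define
\begin{equation}\label{e.I}
\cI(v):=\int_{\R^d}\Phi(\F_v(y))\dd y
\end{equation}
if $v\in W^{1,p}(D)$ has density at most $\rho_*$, and $\cI(v):=+\infty$ for all other $v\in C(\overline D)$.

We call $v$ \emph{a.e.\ injective} if almost every $y$ has at most one preimage. For positive Jacobians this is the condition of Ciarlet and Ne\v cas \cite{CN}. By the area formula,
\begin{equation}\label{e.local}
\cI(v)=\int_D\W(\nabla v)\dd x\qquad\text{for all a.e.\ injective }v\in W^{1,p}(D).
\end{equation}
The following theorem is the main result.

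\begin{theorem}\label{th:LDP}
Let $D$ be a bounded Lipschitz domain. Almost surely, the following holds for every load $\cG$. The functional $\cI+\cG$ has compact sublevel sets in $C(\overline D)$, and
\[
\lim_{\e\downarrow0}\mathcal E_\e(\cG)=\min(\cI+\cG).
\]
The Gibbs measures satisfy a large deviation principle with rate functional $\cI_\cG:=\cI+\cG-\min(\cI+\cG)$: for all open $\mathcal U$ and closed $\mathcal V$ in $C(\overline D)$,
\[
\liminf_{\e\downarrow0}\frac{\e^d}\beta\log\mu_{\e,\cG}(\mathcal U)\ge-\inf_{\mathcal U}\cI_\cG,\qquad
\limsup_{\e\downarrow0}\frac{\e^d}\beta\log\mu_{\e,\cG}(\mathcal V)\le-\inf_{\mathcal V}\cI_\cG.
\]
\end{theorem}

Prescribed displacements are covered in the following form.

\begin{corollary}\label{cor:D}
Almost surely, for every nonempty closed $\Gamma\subset\overline D$ and every continuous $\phi:\Gamma\to\R^d$,
\[
\lim_{\delta\downarrow0}\limsup_{\e\downarrow0}\Big(-\frac{\e^d}\beta\log\int_{\{\max_\Gamma|\Pi_\e u-\phi|<\delta\}}e^{-\beta H_\e(u)}\dd u\Big)=\min\{\cI(v):v=\phi\text{ on }\Gamma\},
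\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{corollary}

\subsection{Non-interpenetration of matter}

Nothing in the model prevents two sufficiently dilute parts of the network from passing through each other. For repulsive interactions, this always costs free energy.

\begin{theorem}\label{th:CN}
Assume that $V\ge0$.
\begin{itemize}
\item[(i)] If $\cI(v)<\infty$, then $\cI(v)\ge\int_D\W(\nabla v)$, with equality if and only if $v$ is a.e.\ injective.
\item[(ii)] Suppose that $v\mapsto\int_D\W(\nabla v)+\cG(v)$ has an a.e.\ injective minimizer in $W^{1,p}(D)$. Then almost surely $\mathcal E_\e(\cG)$ converges to its minimum, and $\mu_{\e,\cG}$ concentrates exponentially fast on any neighbourhood of its a.e.\ injective minimizers. This applies to every uniform traction
\[
\cG_P(v):=\Big|\int_Dv\Big|-\int_{\partial D}P\nu\cdot v,\qquad P\in\R^{d\times d},
\]
where $\nu$ is the outer normal. In that case $\mathcal E_\e(\cG_P)\to|D|\min_F(\W(F)-P:F)$.
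\item[(iii)] Let $p\ge d(d-1)$. Every a.e.\ injective $v$ with $\cI(v)<\infty$ is a homeomorphism of $D$ onto an open set, and either $\det\nabla v\ge J_*$ a.e.\ or $\det\nabla v\le-J_*$ a.e.
\end{itemize}
\end{theorem}

The first term of $\cG_P$ only locates the centre of mass, and $P=0$ describes a free sample. The alternative in (iii) is unavoidable, because for radial potentials a configuration and its mirror image have the same energy.

\subsection{Related work and comments}

We are not aware of an earlier thermodynamic limit of this kind for a network with excluded volume. The closest rigorous results seem to be those of Mueller and Neuman \cite{MN} on a Gaussian field from $[-N,N]^d\cap\Z^d$ to $\R^d$ with soft self-repulsion. They show that its diameter is of order $N$ up to logarithms for $d=2$, and lies between the orders $N$ and $N^{d/2}$ for $d\ge3$. Their model is not a special case of ours. For the present model, Theorem~\ref{th:LDP} gives a diameter of exact order $1/\e$, together with a variational principle for the shape. In the continuum, determinant constraints pose a related cut-off problem, for which we refer to \cite{BK,CD}. The Ciarlet--Ne\v cas condition is obtained from a vanishing continuum self-repulsion in \cite{KR}.

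The reduction of the large deviation principle to local free energies, and the spanning-tree bound on the entropy, follow \cite{KL,CGR}. The new ingredient is Proposition~\ref{p:glue}. There the network is cut along a flat surface of \emph{physical} space, whose preimage in the reference configuration may be very irregular. The monomers beyond the cut are lifted to a height proportional to the local oscillation of the deformation, and are then spread out by folding. Contributions from different scales end up at different heights, so their densities do not accumulate. The proof combines a Whitney-type extension, a maximal function estimate as in \cite{AF}, and folding maps, which are basic examples of the regular maps of \cite{DS}. The use of Hall's theorem to pass from maps to point sets is classical, see for instance \cite{McM}.

The results have the following limitations. Unlike \cite{CGR}, we take a lattice as the set of labels, and we assume a finite range of dependence and $p>d$. We do not treat a singular version of the volumetric term of \cite{CGR}; the determinant constraint comes from the hard core instead. Bonds have no maximal length and may cross, so entanglements are not modelled. Finally, we do not decide whether $\W(F)$ is finite when $|\det F|=J_*$.

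\subsection{Outline of the article}

Section~\ref{S2} collects preliminary estimates, and Section~\ref{S3} contains the interpolation result. The cell problem is studied in Section~\ref{S4}. Theorems~\ref{th:W} and~\ref{th:LDP} are proved in Section~\ref{S5}, and Theorem~\ref{th:CN} in Section~\ref{S6}.

\section{Notation and preliminary estimates}\label{S2}

Unless stated otherwise, the constants $C,c>0$ depend only on $d,p,R,C_0,V,\beta$ and $D$, and subscripts indicate further dependences. We write $|A|$ for both measure and cardinality. For a set $A$ of labels, let $\widehat A:=A+[0,1)^d$ and
\[
E(A,u):=|A|+\sum_{x,y\in A,\ |x-y|\le R}|u(x)-u(y)|^p.
\]
Functions in $C(\overline D)$ are extended continuously to $\R^d$ when needed.

\subsection{Energy and entropy}

Let $u$ be separated. For every label $x$ and every $h\ge1$,
\begin{equation}\label{e.tail}
\sum_{y:\ |u(y)-u(x)|\ge h}|V(u(x)-u(y))|\le Ch^{-2}.
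\end{equation}
Thus each particle has a bounded total interaction. Moreover, the interaction between the particles inside and outside a cube of side $L\ge1$ is at most $CL^{d-1}$ in absolute value.

By Hypothesis~\ref{H1}(i), labels $x,y$ with $|x-y|\le R$ are joined by bonds in $\overline B_{2R}(x)$. Together with the surface bonds, this gives
\begin{equation}\label{e.coerc}
\tfrac1CE(\cL_\e,u)-C\e^{-d}\le H_\e(u)\le CE(\cL_\e,u),\qquad\int_D|\nabla\Pi_\e u|^p\le C\e^dE(\cL_\e,u).
\end{equation}
Dilations preserve separation. By Hypothesis~\ref{H1}(ii), \eqref{e.tail} and the continuity of $V$, there is a nondecreasing function $\omega$ with $\omega(1+)=0$ such that
\begin{equation}\label{e.dil}
H(A,\tau u)\le H(A,u)+\omega(\tau)\big(H(A,u)+C|A|\big)\qquad(1\le\tau\le2).
\end{equation}
The same holds for $H_\e$.

\begin{lemma}\label{l:tree}
Consider a graph on a finite set $A$, and a subset $K$ that meets each of its components. For $\gamma>0$ and arbitrary values of $u$ on $K$,
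\[
\int\exp\Big(-\gamma\sum_{\text{edges }\{x,y\}\not\subset K}|u(x)-u(y)|^p\Big)\dd u|_{A\setminus K}\le C_\gamma^{|A\setminus K|}.
\]
If the labels of a set $T\subset A\setminus K$ are confined to a region that meets every unit cube in measure at most $\vartheta$, the bound improves by a factor $\vartheta^{|T|}$.
\end{lemma}

\begin{proof}
Keep only a spanning forest rooted in $K$, and integrate out the leaves successively. Each integration gives a factor at most $C_\gamma$, or $C_\gamma\vartheta$ for a label of $T$.
\end{proof}

\subsection{Placing hard spheres}\label{ss:place}

\begin{lemma}\label{l:hall}
Let $A$ be a finite set of labels and let $\psi:\widehat A\to\R^d$ be measurable. Partition $\R^d$ into cubes $Y$, and suppose that each of them contains at least $|\psi^{-1}(Y)|$ marked points. Then there is an injective map $w$ from $A$ to the marked points such that each $w(x)$ lies in a cube that meets $\psi(x+[0,1)^d)$.
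\end{lemma}

\begin{proof}
For $A'\subset A$, the cubes that meet $\psi(\widehat{A'})$ contain at least $|\widehat{A'}|=|A'|$ marked points. Hall's marriage theorem applies.
\end{proof}

In the rest of this subsection, $\rho<\rho_*$, and $s\in(0,\frac14]$ satisfies $(1+2s)^d\rho<\rho_*$. For $v\in W^{1,p}(D)$ set
\[
\varpi_v(\eta):=\sup\Big\{\int_B(1+|\nabla v|^p):\ B\subset D,\ |B|\le\eta\Big\}.
\]
This function is subadditive, and $\varpi_v(0+)=0$.

\begin{lemma}\label{l:disc}
Let $v\in W^{1,p}(D)$ have density at most $\rho$. For small $\e$ there are $(1+2s)$-separated maps $u_\e:\cL_\e\to\R^d$ with $\max_x|\e u_\e(x)-v(\e x)|\to0$ and
\[
\e^dE(A,u_\e)\le C_{\rho,s}\,\varpi_v(\e^d|A|)\qquad\text{for all }A\subset\cL_\e.
\]
\end{lemma}

\begin{proof}
Since $D$ is Lipschitz, there is a smooth compactly supported vector field $\xi$ such that, for small $\e$, the diffeomorphism $\chi_\e=\mathrm{id}+\e\xi$ maps the $4R\e$-neighbourhood of $D$ into $D$. On the $4R$-neighbourhood of $D/\e$, let $\psi(x):=\e^{-1}v(\chi_\e(\e x))$. Then $|\psi^{-1}(Y)|\le\rho(1+C\e)|Y|$ for all $Y$.

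Partition $\R^d$ into congruent cubes $Y$, so large that each contains more than $\rho|Y|$ disjoint balls of diameter $1+2s$. Mark the centres of these balls, and let $u_\e$ be given by Lemma~\ref{l:hall}. The convergence follows from the uniform continuity of $v$. By Morrey's inequality,
\[
|u_\e(x)-u_\e(y)|^p\le C_{\rho,s}\int_{B_{2R}(x)}(1+|\nabla\psi|^p)\qquad\text{if }|x-y|\le R.
\]
Summing over $x,y\in A$ and changing variables gives the estimate.
\end{proof}

A simpler construction is available for affine deformations. We call $\F$ \emph{$M$-bounded} if $1\le k\le M$ and $|F_i|,|F_i^{-1}|\le M$ for all $i$. Let $\cK(M,\rho)$ be the set of $M$-bounded $\F$ with $\rho(\F)\le\rho$. A \emph{brick} is an axis-parallel box with sides in $[m,2m]$. Every box with sides at least $m$ can be partitioned into bricks.

We fix $m=m(M,\rho,s)\ge4dMR$ so large that, for all $\F\in\cK(M,\rho)$, each brick $Y$ contains as many disjoint balls of diameter $1+2s$ as there are labels $x$ with $\dist(\varphi_\F(x),Y)\le dMR$. This is possible because there are at most $(\rho+o(1))|Y|$ such labels as $m\uparrow\infty$.

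Suppose that we are given nonoverlapping bricks and a set of labels, each label $x$ being assigned to a brick within distance $dMR$ of $\varphi_\F(x)$. By default, this is the brick that contains $\varphi_\F(x)$. To \emph{fill} the bricks means to place the labels at distinct centres of balls in their bricks. The resulting configuration is $(1+2s)$-separated, stays at distance at least $\frac12+s$ from the faces of the bricks, and satisfies
\[
|u-\varphi_\F|\le r_0-1\qquad\text{for some }r_0=r_0(M,\rho,s).
\]

\section{Interpolation under the hard-core constraint}\label{S3}

The next result joins an inner configuration close to $\varphi_\F$ to an outer configuration close to a slightly dilated map $t\varphi_\F$. Either of them may be jammed.

\begin{proposition}\label{p:glue}
For every $M$ there are constants $C_*$ and $C_M$ with the following property. Let $\F$ be $M$-bounded and $\varphi=\varphi_\F$. Let
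\[
\ell\ge C_M,\qquad a\ge C_M\ell,\qquad C_*\ell\le(t-1)a\le2C_*\ell,\qquad b:=t(a+10\ell),
\]
and let $S$ be the set of labels with $a-5\ell\le\|\varphi(x)\|\le a+15\ell$. Suppose that $u^0,u^1:S\to\R^d$ are separated, with $\|u^0-\varphi\|\le\ell$ and $\|u^1-t\varphi\|\le\ell$. Set
\[
K_0:=\{\|u^0\|\le a\},\qquad K_1:=\{\|u^1\|\ge b\},\qquad U:=S\setminus(K_0\cup K_1).
\]
Then there is $w:S\to\R^d$ such that
\begin{itemize}
\item[(i)] $w=u^0$ on $K_0$ and $w=u^1$ on $K_1$;
\item[(ii)] $w|_U$ is $2$-separated, and $a+2\le\|w\|\le b-2$ on $U$;
\item[(iii)] $E(S,w)\le C_M\big(E(S,u^0)+E(S,u^1)\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
We regard each sheet as a copy of $\R^d$. In this proof, constants may depend on $M$. We shall choose two large parameters, first $N$ and then $\Theta\ge6$. Constants are independent of each of them until it has been fixed. The constant $C_*$ will be a multiple of $\Theta$, and the lower bounds on $\ell$ and $a/\ell$ are chosen last. In particular we may assume that $t\le2$ and $b\le2a$.

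Let $g:=(\|\varphi\|-a)/\ell$, so that $|\nabla g|\le M/\ell$. The assumptions give
\begin{equation}\label{e.where}
g\le1\text{ on }K_0,\qquad g\ge9\text{ on }K_1,\qquad -1<g<11\text{ on }U.
\end{equation}
We set $\Omega:=\{-6\le g\le16\}$ and $E_0:=E(S,u^0)+E(S,u^1)$. Note that $|\Omega|\le C|S|$.

\step1{Local scales}
Let $\theta$ be the $1$-Lipschitz function equal to $1$ on $[-3,3]$ and to $0$ outside $[-4,4]$. On all labels define
\[
u:=\varphi+\theta(g)(u^0-\varphi)+\theta(g-10)(u^1/t-\varphi).
\]
Then $\|u-\varphi\|\le\ell$, and the piecewise affine interpolation $\tilde u$ of $u-\varphi$ satisfies $\int|\nabla\tilde u|^p\le CE_0$. For any point $x$ of a sheet, set
\begin{gather*}
\sigma(x):=1+\dist(x,K_0\cup K_1),\\
\lambda(x):=1+\sup_{z,z'}\frac{|u(z)-u(z')|}{\sigma(x)+|x-z|+|x-z'|},\qquad\alpha(x):=\sigma(x)\lambda(x),
\end{gather*}
where $z,z'$ run over the labels of that sheet. The denominators are $3$-Lipschitz in $x$ and at least $\sigma(x)$. Hence
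\begin{equation}\label{e.slow}
|\nabla\sigma|\le1,\qquad|\nabla\lambda|\le3\lambda/\sigma,\qquad|\nabla\alpha|\le4\lambda.
\end{equation}
Each of $\sigma,\lambda,\alpha$ therefore varies by at most a constant factor on $B(x,\sigma(x)/2)$, and also on $B(x,2R)$.

All labels of $S$ with $g\le-1$ belong to $K_0$, so $\sigma\le C\ell$ on $\Omega$. Since $|u(z)-u(z')|\le M|z-z'|+C\ell$, there is $C_2\ge1$ such that
\begin{equation}\label{e.alpha}
1\le\alpha\le C_2\ell\qquad\text{on }\Omega.
\end{equation}
Fix $q\in(d,p)$. Morrey's inequality on balls centred at $x$ gives $\lambda\le C+C(\mathcal M|\nabla\tilde u|^q)^{1/q}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. As $\mathcal M$ is bounded on $L^{p/q}$,
\begin{equation}\label{e.lambda}
\int_\Omega\lambda^p\le CE_0.
\end{equation}

With a standard mollifier $\phi$ supported in the unit ball, put
\[
\bar u(x):=\sigma(x)^{-d}\int u(\lfloor z\rfloor)\,\phi\Big(\frac{z-x}{\sigma(x)}\Big)\dd z.
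\]
The definition of $\lambda$ yields
\begin{equation}\label{e.ubar}
|\nabla\bar u|\le C\lambda,\qquad|\bar u(x)-u(z)|\le C\alpha(x)\quad\text{for all labels }z\in\overline B(x,2R\sigma(x)).
\end{equation}
In particular, $|\bar u-\varphi|\le C\ell$ and $\|\bar u\|\ge a/2$ on $\Omega$.

\step2{A folded extension}
Let $\zeta:=\dist(\cdot,\Z)$, and define $Z=(Z_1,\dots,Z_d)$ by
\[
Z_j(x):=\max_{n\in\Z}\big\{\zeta(N2^{-n}x_j)-|\log_2\sigma(x)-n|\big\}.
\]
Since $0\le\zeta\le\frac12$, we have $\|Z\|\le\frac12$, and every maximizing $n$ satisfies $|\log_2\sigma(x)-n|\le1$. Thus $|\nabla Z|\le CN/\sigma$.

Set $C_*:=4C_2\Theta$, so that $C_*\ell\le b-a\le3C_*\ell$ and $\Theta\alpha\le(b-a)/4$ on $\Omega$. Let $\chi:=\min\{1,(g-4)_+/2\}$, and define on $\Omega$
\[
h:=(1-\chi)(a+\Theta\alpha)+\chi(b-\Theta\alpha),\qquad\psi:=h\frac{\bar u}{\|\bar u\|}+\Theta\alpha Z.
\]
By Step~1,
\begin{equation}\label{e.psi}
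\begin{gathered}
a+\tfrac12\Theta\alpha\le\|\psi\|\le b-\tfrac12\Theta\alpha,\qquad|\psi-\varphi|\le C\Theta\ell,\\
\big|\nabla(h\bar u/\|\bar u\|)\big|\le C\Theta\lambda,\qquad|\nabla\psi|\le CN\Theta\lambda.
\end{gathered}
\end{equation}
Let $B_x:=B(x,c_0\sigma(x))$ and $\Omega':=\{x:B_x\cap\widehat U\ne\emptyset\}$. Using \eqref{e.where} and $\sigma\le C\ell$ on $\widehat U$, we choose $c_0\in(0,\frac12]$ such that $B_x\subset\Omega$ for all $x\in\Omega'$.

Fix $x\in\Omega'$. Sort the points $x'\in B_x$ according to the smallest maximizers $n_1,\dots,n_d$ in the definition of $Z(x')$, and to the integers $\lfloor2N2^{-n_j}x'_j\rfloor$. This splits $B_x$ into at most $CN^d$ measurable pieces. If $x'$ and $x''$ lie in the same piece, then
\[
|Z(x')-Z(x'')|\ge\frac{cN-C}{\sigma(x)}|x'-x''|.
\]
By \eqref{e.slow} and \eqref{e.psi}, it follows that
\[
|\psi(x')-\psi(x'')|\ge(cN-C)\,\Theta\lambda(x)|x'-x''|.
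\]
We now fix $N$, independently of $\Theta$, such that $cN-C\ge1$. On each piece $\psi$ then has a Lipschitz inverse. For every Borel set $Y$ we obtain
\begin{equation}\label{e.fold}
|B_x\cap\psi^{-1}(Y)|\le C(\Theta\lambda(x))^{-d}\,|Y\cap\psi(B_x)|.
\end{equation}

\step3{The extension near the two cuts}
Choose $c_1>0$ so that $g$ varies by at most $\frac12$ over distances $2Rc_1\ell$. Let $\Omega_2:=\{x\in\Omega':\sigma(x)>c_1\ell\}$. Divide the rest of $\Omega'$ into $\Omega_0$ and $\Omega_1$, according to whether $K_0$ or $K_1$ is nearer.

Let $x\in\Omega_0$. The ball $\overline B(x,2R\sigma(x))$ contains a label of $K_0$ and a label of $U$. By \eqref{e.where} we have $|g|\le2$ on this ball, so $u=u^0$ and $\chi=0$ there. At the first label $\|u^0\|\le a$, and at the second $\|u^0\|>a$. Hence \eqref{e.ubar} gives, for all labels $z$ in the ball,
\begin{equation}\label{e.cut}
\big|\|u^0(z)\|-a\big|\le C\alpha(x),\qquad|\psi(x)-u^0(z)|\le C\Theta\alpha(x).
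\end{equation}
If $x\in\Omega_1$, then $|g-10|\le2$, $u=u^1/t$ and $\chi=1$ on the same ball. In this case \eqref{e.cut} holds with $u^1$ and $b$ in place of $u^0$ and $a$.

\step4{The extension is dilute}
We claim that
\begin{equation}\label{e.dilute}
|\widehat U\cap\psi^{-1}(Y)|\le\frac C\Theta|Y|\qquad\text{for all Borel sets }Y.
\end{equation}
A point $x'\in\widehat U$ belongs to $B_x$ whenever $|x-x'|<c_0\sigma(x')/2$. By Fubini's theorem and \eqref{e.fold},
\[
|\widehat U\cap\psi^{-1}(Y)|\le C\int_{\Omega'}\frac{|B_x\cap\psi^{-1}(Y)|}{\sigma(x)^d}\dd x\le C\int_Y\int_{T_y}\frac{\mathrm dx}{(\Theta\alpha(x))^d}\dd y,
\]
where $T_y:=\{x\in\Omega':y\in\psi(B_x)\}$. It suffices to bound the inner integral by $C/\Theta$.

Let $\delta:=\|y\|-a$ and $x\in T_y\cap\Omega_0$. On $B_x$ we have $\frac12\Theta\alpha\le\|\psi\|-a\le\frac32\Theta\alpha$. The height of $y$ thus determines the scale:
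\[
c\delta\le\Theta\alpha(x)\le C\delta,\qquad\delta\ge\Theta/2.
\]
By \eqref{e.psi} and \eqref{e.cut}, the point $u^0(\lfloor x\rfloor)$ belongs to
\[
\big\{y':\ |y'-y|\le C\delta,\ \big|\|y'\|-a\big|\le C\delta/\Theta\big\}.
\]
This set contains at most $C\delta^d/\Theta$ separated points. Since $u^0$ is separated, $|T_y\cap\Omega_0|\le C\delta^d/\Theta$. The contribution of $\Omega_0$ is therefore at most $C/\Theta$. The same argument applies to $\Omega_1$, with $u^1$ and $\delta=b-\|y\|$.

If $x\in T_y\cap\Omega_2$, then $\alpha(x)\ge c_1\ell$, $|\varphi(x)-y|\le C\Theta\ell$ and $|\|\varphi(x)\|-a|\le C\ell$. Hence $|T_y\cap\Omega_2|\le C\ell(\Theta\ell)^{d-1}$, and this contribution is also at most $C/\Theta$. This proves \eqref{e.dilute}.

\step5{Conclusion}
Fix $\Theta$ so that the constant in \eqref{e.dilute} satisfies $C/\Theta\le2^{-d}$. Apply Lemma~\ref{l:hall} to $\psi|_{\widehat U}$, using cubes of side $2$ with their centres marked. This defines $w$ on $U$, and we define it by (i) elsewhere. Property (ii) follows from \eqref{e.psi}, because $\Theta\alpha\ge6$.

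By \eqref{e.psi}, $|w(x)-\psi(x)|\le C\lambda(x)$ for $x\in U$. Let $x\in U$ and $z\in S$ with $|x-z|\le R$. If $z\in U$, then \eqref{e.psi} gives $|w(x)-w(z)|\le C\lambda(x)$. If $z\in K_j$, then $\sigma(x)\le1+R$ and $x\in\Omega_j$, so \eqref{e.cut} gives the same bound. Finally, $K_0$ and $K_1$ are at distance larger than $R$. Thus
\[
E(S,w)\le E_0+C\sum_{x\in U}\lambda(x)^p\le E_0+C\int_\Omega\lambda^p,
\]
and (iii) follows from \eqref{e.lambda}.
\end{proof}

\section{Thermodynamic limit of the cell problem}\label{S4}

We provisionally denote the limit of the cell free energy by $\Phi_0$.

\begin{proposition}\label{p:cell}
Let $\rho<\rho_*$ and $\F\in\cK(M,\rho)$, and let $s,m,r_0$ be as in Subsection~\ref{ss:place}. For $r\ge r_0$, the quotient $X_r(\F,L)/|Q_L|$ converges, almost surely and in expectation, to a constant $\Phi_0(\F)$ independent of $r$. The function $\Phi_0$ is bounded on $\cK(M,\rho)$ and upper semicontinuous on $\{\rho(\F)<\rho_*\}$. Moreover, if $\gamma>0$, $N\in\N$ and $L_n=\gamma2^{n/N}-3m$, then
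\begin{equation}\label{e.var}
\sum_{n:\ L_n\ge m}\Var\big(X_r(\F,L_n)/|Q_{L_n}|\big)<\infty.
\end{equation}
\end{proposition}

\begin{proof}
We drop $\F$ from the notation, and write $C'$ for constants that may also depend on $M,\rho,s$ and on the tolerances $r,r'$.

\step1{Bounds}
Let $L\ge m$. Fill $Q_L$, and then move each particle freely by less than $s$. This shows that $X_r(L)\le C'L^d$. Conversely, every label of $\cL=\cL(\F,L)$ is joined to $\partial\cL$ by bonds inside $\cL$. By Lemma~\ref{l:tree} and \eqref{e.tail},
\begin{equation}\label{e.Zup}
\int_{\cB_r(L)}e^{-\beta'H(\cL,u)}\dd u\le\exp\big(C|\cL|+C'L^{d-1}\big)\qquad\text{for }\beta'\in\{\beta/2,\beta\}.
\end{equation}
Hence $|X_r(L)|\le C'L^d$.

\step2{Subadditivity}
Let $n\in\N$ and $L'\ge nL+(n+1)m$. Place in $Q_{L'}$ a grid of $n^d$ cubes $y+Q_L$, at distance at least $2m$ from each other and from $\partial Q_{L'}$. The remaining corridors can be partitioned into bricks.

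To the cube $y+Q_L$ attach a copy of $\cL(\F,L)$, whose $i$-th sheet is shifted by a point of $R\Z^d$ nearest to $F_i^{-1}y$. On this copy, $\varphi_\F$ is translated by $y$ up to an error at most $dMR$. The copies lie in $\cL(\F,L')\setminus\partial\cL(\F,L')$, and their mutual distances exceed $R$. For every remaining label $x$ of $\cL(\F,L')$, the point $\varphi_\F(x)$ is within $dMR$ of the corridors.

Fill the corridors with these labels, and let them move by less than $s$. On each copy, take an arbitrary element of $y+\cB_r(L)$. A bond that is not contained in a copy has energy at most $C'$. Using \eqref{e.tail}, we obtain for $r,r'\ge r_0$
\begin{equation}\label{e.sub}
X_{r'}(L')\le\sum_{l=1}^{n^d}X_r^{(l)}(L)+C'(L'^d-n^dL^d),
\end{equation}
where the $X_r^{(l)}(L)$ are independent copies of $X_r(L)$. Taking expectations, with $n$ as large as possible, we find
\[
\limsup_{L'\uparrow\infty}\frac{\mathbb EX_{r'}(L')}{|Q_{L'}|}\le\frac{\mathbb EX_r(L)}{|Q_L|}+\frac{C'}L.
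\]
Therefore the normalized expectations converge to a limit $\Phi_0$ independent of $r$, and
\begin{equation}\label{e.inf}
\Phi_0(\F)\le\frac{\mathbb EX_r(\F,L)}{|Q_L|}+\frac{C'}L.
\end{equation}

Choose $L$ such that $\varphi_\F$ sends no label to $\partial Q_L$. For $\F'$ near $\F$, the two label sets coincide and $\cB_r(\F,L)\subset\cB_{r+1}(\F',L)$. Apply \eqref{e.inf} to $\F'$, after enlarging $M$ and $\rho$ slightly. Letting $\F'\to\F$ and then $L\uparrow\infty$ proves upper semicontinuity.

\step3{Fluctuations}
We control the variance by the defect of subadditivity, in the spirit of \cite{AS}. By splitting the sequence, we may assume that $N=1$. Then $L_{n+1}=2L_n+3m$. Allow constants to depend on $\gamma$, and let $\xi_n:=2^{-nd}X_r(L_n)$. By \eqref{e.sub} and Step~1,
\[
0\le\Delta_n:=\bar\xi_n+C'2^{-n}-\xi_{n+1}\le C',
\]
where $\bar\xi_n$ is the mean of $2^d$ independent copies of $\xi_n$. The series $\sum_n\mathbb E\Delta_n$ converges by telescoping, and
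\[
\Var\xi_{n+1}\le2\Var\bar\xi_n+2\,\mathbb E\Delta_n^2\le\tfrac12\Var\xi_n+C'\,\mathbb E\Delta_n.
\]
Summing gives \eqref{e.var}, and hence almost sure convergence along each sequence $L_n$.

For one centred cube, \eqref{e.sub} reads $X_r(L')\le X_r(L)+C'(L'^d-L^d)$ whenever $L'\ge L+2m$. We use this to compare a general $L$ with nearby terms of the sequence $2^{n/N}-3m$, from above and from below. Letting $N\uparrow\infty$ completes the proof.
\end{proof}

\begin{lemma}\label{l:radial}
There is a constant $C_1$ such that $\Psi_0(\F):=\Phi_0(\F)+C_1\rho(\F)\ge0$. If $\rho(\F)\le\rho_*$, the limit $\Psi(\F):=\lim_{\tau\downarrow1}\Psi_0(\tau\F)$ exists in $[0,+\infty]$, and
\begin{equation}\label{e.radial}
\tau^d\Psi_0(\tau\F)\le(1+2\omega(\tau))\Psi(\F)\qquad(1<\tau\le2).
\end{equation}
If $\rho(\F)<\rho_*$, then $\Psi(\F)\le\Psi_0(\F)$.
\end{lemma}

\begin{proof}
Let $\rho(\F)<\rho_*$. Since $|\cL|=(\rho(\F)+o(1))|Q_L|$, the lower bound follows from \eqref{e.Zup}. Denote by $\langle\cdot\rangle$ the Gibbs average on $\cB_r(\F,L)$. Jensen's inequality for $\langle e^{\beta H/2}\rangle$ and \eqref{e.Zup} give
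\[
\langle H\rangle\le2X_r(\F,L)+C|\cL|+o(L^d).
\]
The map $u\mapsto\tau u$ sends $\cB_r(\F,L)$ into $\cB_{2r}(\tau\F,\tau L)$ and increases volume. By \eqref{e.dil} and Jensen's inequality,
\[
X_{2r}(\tau\F,\tau L)\le X_r(\F,L)+\omega(\tau)\big(\langle H\rangle+C|\cL|\big).
\]
For $C_1$ large, this yields $\tau^d\Psi_0(\tau\F)\le(1+2\omega(\tau))\Psi_0(\F)$.

Now let $\rho(\F)\le\rho_*$ and $1<\tau'<\tau$. Apply the last inequality to $\tau'\F$ with the factor $\tau/\tau'$, and take the lower limit as $\tau'\downarrow1$. We get \eqref{e.radial} with this lower limit in place of $\Psi(\F)$. Letting $\tau\downarrow1$ proves the remaining claims.
\end{proof}

From now on we \emph{define} $\Phi(\F):=\Psi(\F)-C_1\rho(\F)=\lim_{\tau\downarrow1}\Phi_0(\tau\F)$ for $\rho(\F)\le\rho_*$, and $\Phi(\F):=+\infty$ otherwise. We use this function in $\W$ and in \eqref{e.I}. The integral in \eqref{e.I} is well defined, because $\Phi\ge-C_1\rho$ and $\int\rho(\F_v)=|D|$. The identity $\Phi=\Phi_0$ below close packing is proved at the end of the next section.

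\section{Large deviation principle: Proof of Theorems~\ref{th:W} and~\ref{th:LDP}}\label{S5}

\subsection{Local free energies}

For Proposition~\ref{p:local} we allow $D$ to be a finite union of bounded Lipschitz domains with disjoint closures. For $v\in C(\overline D)$, $\delta>0$ and $A\in[1,\infty]$, set
\begin{gather*}
\cN_\e(v,\delta,A):=\Big\{u\text{ separated}:\ \max_{\overline D}|\Pi_\e u-v|<\delta,\ E(\cL_\e,u)\le A\e^{-d}\Big\},\\
Z_\e(v,\delta,A):=\int_{\cN_\e(v,\delta,A)}e^{-\beta H_\e(u)}\dd u.
\end{gather*}
Let $\cF^+_{\delta,A}(v)$ and $\cF^-_{\delta,A}(v)$ be the upper and lower limits of $-\frac{\e^d}\beta\log Z_\e(v,\delta,A)$ as $\e\downarrow0$. We omit $A$ when it is infinite.

In each component of the sample, an interior label is confined to a ball of radius $\delta/\e$. Thus \eqref{e.coerc} and Lemma~\ref{l:tree} give, for small $\e$,
\begin{equation}\label{e.high}
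Z_\e(v,\delta)-Z_\e(v,\delta,A)\le\exp\big(-(cA-C)\e^{-d}\big).
\end{equation}

\begin{proposition}\label{p:local}
Almost surely,
\[
\lim_{\delta\downarrow0}\cF^-_\delta(v)=\lim_{\delta\downarrow0}\cF^+_\delta(v)=\cI(v)\qquad\text{for all }v\in C(\overline D).
\]
In particular, $\cI$ is lower semicontinuous.
\end{proposition}

\begin{proof}
In Steps 1--3 we fix $v\in W^{1,p}(D)$ with density at most $\rho<\rho_*$. We choose $\rho'\in(\rho,\rho_*)$ and $s\in(0,\frac14]$ with $(1+2s)^d\rho'<\rho_*$. In these three steps, constants may depend on $v,\rho,\rho'$ and $s$. Let $u_\e$ be given by Lemma~\ref{l:disc}.

\step1{Cells in physical space}
Let $Y_M$ be the set of regular values $y$ with $\F_v(y)\in\cK(M,\rho)$. Then
\[
\eta_M:=|D|-\int_{Y_M}\rho(\F_v)\dd y\longrightarrow0\qquad\text{as }M\uparrow\infty.
\]
Let $C_*$, $m$ and $r:=r_0$ be associated with $2M$, $\rho'$ and $s$. Take $\kappa>0$ small depending on $M$, and set $t:=1+2C_*\kappa$. Then $t^{\pm1}\F\in\cK(2M,\rho')$ for all $\F\in\cK(M,\rho)$. We write $o_{\kappa,M}(1)$ for deterministic quantities that tend to zero when first $\kappa\downarrow0$ and then $M\uparrow\infty$.

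Let $y\in Y_M$ have the preimages $x_i$, and let $F_i=\nabla v(x_i)$. By differentiability and the compactness of $\overline D$, the following holds for all small $h$. The sets $P_i:=x_i+F_i^{-1}\overline Q_{2h}$ are disjoint subsets of $D$, and
\begin{equation}\label{e.blow}
v^{-1}(y+\overline Q_h)\subset\bigcup_iP_i,\qquad\|v(x)-y-F_i(x-x_i)\|\le\frac{\kappa h}4\quad\text{on }P_i.
\end{equation}
By the theorems of Vitali and Lebesgue, there are finitely many disjoint cubes $y_j+\overline Q_{h_j}$ of this type, with $h_j\le\kappa$, such that $\F_j:=\F_v(y_j)$ satisfy
\begin{equation}\label{e.riemann}
\Big|\sum_j|Q_{h_j}|\,\phi(\F_j)-\int_{Y_M}\phi(\F_v)\dd y\Big|\le\kappa
\end{equation}
for the three bounded functions $\phi(\F)=\rho(\F)$, $\Phi_0(t\F)$ and $\Phi_0(\F/t)$. Denote the preimages of $y_j$ by $x_{ji}$.

Let $N\ge1/\kappa$ be a large integer, and let $T=T(\e)$ be the largest number of the form $2^{n/N}$ with $T\le1/\e$. Put $L_j:=Th_j$ and $\ell_j:=\kappa L_j$, and let $z_{ji}$ be a point of $R\Z^d$ nearest to $Tx_{ji}$. When working in cell $j$, we identify the label $(i,z)$ with $z_{ji}+z\in\cL_\e$, and we measure positions from $y_j/\e$.

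We have $|\e z_{ji}-x_{ji}|\le C(1/N+\e)$. By \eqref{e.blow}, we can therefore choose $N$ and $\delta_0>0$ such that the following holds for small $\e$.
\begin{itemize}
\item[(a)] If $\max|\Pi_\e u-v|<\delta_0$, then $\|u-\varphi_{\F_j}\|\le\ell_j/2$ on $\cL(\F_j,\frac32L_j)$.
\item[(b)] Every $x\in\cL_\e$ with $u_\e(x)\in Q_{(1-\kappa)L_j}$ belongs to $\cL(\F_j,\frac32L_j)$.
\end{itemize}
The cubes $Q_{L_j}$ of different cells are at distance of order $1/\e$. By \eqref{e.tail}, the particles in different cubes have total interaction $o(\e^{-d})$. By (a), the sets $\cL(\F_j,(1-\kappa)L_j)$ are pairwise disjoint.

We shall use the cell problems $(\F'_j,L'_j)$ given by
\[
\big(\F_j/t,\ (1-2\sqrt\kappa)L_j-3m\big)\ \text{ in Step 2},\qquad\big(t\F_j,\ t(1-\kappa)L_j-3m\big)\ \text{ in Step 3}.
\]
In both cases set $\cL_j:=\cL(\F'_j,L'_j)$ and $\cB_j:=\cB_r(\F'_j,L'_j)$, and let $X_j$ be the cell free energy computed with the bonds of the sample. By \eqref{e.riemann}, for small $\e$,
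\begin{equation}\label{e.rest}
\e^d\Big|\cL_\e\setminus\bigcup_j\cL_j\Big|\le\eta:=\eta_M+C_M\sqrt\kappa.
\end{equation}
The sheets of $\cL_j$ are far apart in $\Z^d$, so $X_j$ has the law of $X_r(\F'_j,L'_j)$. It depends on $\e$ only through $T$. By \eqref{e.var} and the Borel--Cantelli lemma, $X_j/|Q_{L'_j}|\to\Phi_0(\F'_j)$ almost surely. Hence, almost surely,
\begin{equation}\label{e.sumX}
\limsup_{\e\downarrow0}\Big|\e^d\sum_jX_j-\int_{Y_M}\Phi_0(t^{\mp1}\F_v)\dd y\Big|\le C_M\sqrt\kappa,
\end{equation}
with the upper sign in Step~2 and the lower sign in Step~3.

\step2{Upper bound below close packing}
In cell $j$, partition $Q_{L'_j}$ and its complement into bricks, and let $u^0$ be a filling for the matrices $\F_j/t$. By (a), Proposition~\ref{p:glue} applies to these matrices with
\[
u^1=u_\e,\qquad\ell=\ell_j,\qquad a=(1-\sqrt\kappa)L_j.
\]
For small $\kappa$ we have $b<(1-\kappa)L_j$, and the shell $S_j$ lies in $\cL(\F_j,(1-\kappa)L_j)$. By (a) and (b), the labels that $u_\e$ sends into $Q_b$ are exactly those of $\{\|u^0\|\le a\}\cup U$. We replace $u_\e$ by $u^0$ on the first set and by $w$ on the second. Doing this in every cell gives a $(1+2s)$-separated configuration $w_\e$ on $\cL_\e$.

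Consider all $u$ such that $u|_{\cL_j}$ is a separated element of $\cB_j$ for each $j$, and $|u-w_\e|<s$ on the other labels. These configurations are separated, because no sphere crosses $\partial Q_{L'_j}$. They satisfy $\max|\Pi_\e u-v|\le C\kappa+o(1)$. A bond that is not contained in one of the $\cL_j$ is of one of three types.
\begin{itemize}
\item Both ends lie in the set $\{\|u^0\|\le a\}$ of some cell. There are at most $C_M\sqrt\kappa\,\e^{-d}$ such bonds, each of energy at most $C_M$.
\item Both ends lie in some $S_j$. By Proposition~\ref{p:glue}(iii) and Lemma~\ref{l:disc}, these bonds have total energy at most $C_M\varpi_v(C_M\kappa)\e^{-d}$.
\item Neither end has been replaced. By Lemma~\ref{l:disc} and \eqref{e.rest}, these bonds have total energy at most $C\varpi_v(\eta)\e^{-d}$, with $C$ independent of $M$.
\end{itemize}
The labels outside $\bigcup_j\cL_j$ have interaction at most $C\eta\e^{-d}$. They range over a set of volume at least $\exp(-C\eta\e^{-d})$. We integrate and use \eqref{e.sumX}. For every $\delta>0$ and all small $\kappa$, almost surely,
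\begin{equation}\label{e.up}
\cF_\delta^+(v)\le\int_{Y_M}\Phi_0(\F_v/t)\dd y+o_{\kappa,M}(1).
\end{equation}

\step3{Lower bound below close packing}
Fix $A<\infty$, and let $u\in\cN_\e(v,\delta_0,A)$. In cell $j$, let $a$ run through a progression of step $21\ell_j$ in $[(1-2\sqrt\kappa)L_j,(1-\sqrt\kappa)L_j]$. The shells $S$ of Proposition~\ref{p:glue}, for the matrices $\F_j$ and $\ell=\ell_j$, are then disjoint subsets of $\cL_j$. Select the first one on which $E(S,u)$ is minimal, so that
\[
E(S,u)\le C\sqrt\kappa\,E(\cL_j,u).
\]
For the selected $a$, set $K^j:=\{x\in\cL_j:\|u(x)\|\le a\}$, and let $K:=\bigcup_jK^j$. By (a), $|\cL_j\setminus K^j|\le C_M\sqrt\kappa L_j^d$. After enlarging $C_M$ in \eqref{e.rest}, we have $|\cL_\e\setminus K|\le\eta\e^{-d}$. Hence $K$ takes at most $\exp(C\sqrt\eta\,\e^{-d})$ values. For small $\eta$, it meets every component of the sample.

Fix a value of $K$, and let $\cN_K$ be the set of configurations that produce it. Fix also $u':K\to\R^d$ that has an extension $u\in\cN_K$. By \eqref{e.tail} and Lemma~\ref{l:tree},
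\begin{equation}\label{e.old}
\int\mathbf 1_{\cN_K}e^{-\beta H_\e}\dd u|_{\cL_\e\setminus K}\le e^{(C\eta+o(1))\e^{-d}}\prod_je^{-\beta H(K^j,u')}.
\end{equation}

Next choose one extension $u\in\cN_K$ of $u'$. In cell $j$, let $u^1$ be a filling of $Q_{L'_j}$ for the matrices $t\F_j$. Apply Proposition~\ref{p:glue} on the selected shell with $u^0=u$. We obtain a configuration on $\cL_j$ that equals $u'$ on $K^j$, equals $u^1$ where $\|u^1\|\ge b$, and equals $w$ elsewhere. If the labels outside $K^j$ are moved by less than $s$, it remains a separated element of $\cB_j$, with energy at most
\[
H(K^j,u')+C_M\sqrt\kappa\,E(\cL_j,u).
\]
Since $\sum_jE(\cL_j,u)\le A\e^{-d}$, it follows that
\begin{equation}\label{e.new}
\prod_je^{-\beta H(K^j,u')}\le e^{C_MA\sqrt\kappa\,\e^{-d}}\prod_j\int\mathbf 1_{\cB_j}e^{-\beta H(\cL_j,\cdot)}\dd u|_{\cL_j\setminus K^j},
\end{equation}
where the values on $K^j$ are again those of $u'$.

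Combine \eqref{e.old} and \eqref{e.new}. The resulting inequality is trivially true when $u'$ has no extension in $\cN_K$. We may thus integrate it over all $u'$ and sum over $K$, to find
\[
Z_\e(v,\delta_0,A)\le\exp\Big(\big(o_{\kappa,M}(1)+o(1)\big)\e^{-d}-\beta\sum_jX_j\Big).
\]
By dominated and monotone convergence, $\int_{Y_M}\Phi_0(t\F_v)\to\cI(v)$ when first $\kappa\downarrow0$ and then $M\uparrow\infty$. In view of \eqref{e.sumX}, we have proved:
\begin{equation}\label{e.low}
\begin{gathered}
\text{for all $A<\infty$ and $\gamma<\cI(v)$, there is a deterministic $\delta>0$}\\
\text{such that $\cF^-_{\delta,A}(v)\ge\gamma$ almost surely.}
\end{gathered}
\end{equation}

\step4{General deformations}
Let $v\in W^{1,p}(D)$ have density at most $\rho_*$, and let $1<\tau\le2$. Steps 1--3 apply to $\tau v$, and $\F_{\tau v}(\tau y)=\tau\F_v(y)$. For $t<\tau$, \eqref{e.radial} gives
\[
\int_{Y_M}\Psi_0(\F_{\tau v}/t)\dd y\le t^d(1+2\omega(\tau))\big(\cI(v)+C_1|D|\big).
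\]
By \eqref{e.up}, almost surely $\cF^+_{\delta/2}(\tau v)\le\cI(v)+2\omega(\tau)(\cI(v)+C_1|D|)$. Letting $\tau\downarrow1$, we obtain
\begin{equation}\label{e.up2}
\cF^+_\delta(v)\le\cI(v)\qquad\text{almost surely}.
\end{equation}
This holds trivially for all other $v$.

On the other hand, \eqref{e.coerc} and \eqref{e.dil} give
\[
\cF^-_{\delta/2,A}(v)\ge\cF^-_{\delta,2^pA}(\tau v)-CA\,\omega(\tau).
\]
By Fatou's lemma, $\liminf_{\tau\downarrow1}\cI(\tau v)\ge\cI(v)$. Hence \eqref{e.low} extends to $v$.

Finally, let $v\in C(\overline D)$ be arbitrary, and suppose that $\cN_{\e_n}(v,\delta_n,A)\ne\emptyset$ along sequences $\e_n,\delta_n\to0$. By \eqref{e.coerc}, $v\in W^{1,p}(D)$ and $\int_D|\nabla v|^p\le CA$. Counting particles in macroscopic cubes shows that $v$ has density at most $\rho_*$. For every other $v$, the set $\cN_\e(v,\delta,A)$ is therefore empty when $\delta$ and $\e$ are small. Thus \eqref{e.low} holds for all $v$. By \eqref{e.high}, it also holds with $A=\infty$.

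\step5{A common null set}
Let $\gamma$ be rational. By separability, the set $\{\cI>\gamma\}$ is covered by countably many of the open balls provided by \eqref{e.low} with $A=\infty$. Outside a single null set, we deduce that $\lim_\delta\cF^-_\delta(v)\ge\cI(v)$ for all $v$.

Next apply \eqref{e.up2}, with rational $\delta$, to a countable dense subset of the graph $\{(v,\cI(v)):\cI(v)<\infty\}$. By inclusion of balls, almost surely $\cF^+_\delta(v)\le\cI(v)$ for all $v$ and $\delta$. Inclusion of balls also shows that $\lim_\delta\cF^-_\delta$ is lower semicontinuous.
\end{proof}

\subsection{Proof of the large deviation principle}

\begin{proof}[Proof of Theorem~\ref{th:LDP}]
Let $x_\e$ be a label nearest to $x_0/\e$, and let $N_\e(u):=\e^dE(\cL_\e,u)+\e|u(x_\e)|$. By Morrey's inequality, $(\osc_D\Pi_\e u)^p\le C\e^dE(\cL_\e,u)$. With constants depending on $\cG$, \eqref{e.coerc} then gives
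\[
\e^dH_\e(u)+\cG(\Pi_\e u)\ge cN_\e(u)-C.
\]
By Lemma~\ref{l:tree}, the unnormalized Gibbs weight of $\{N_\e>A\}$ is at most $\exp(-(cA-C)\e^{-d})$ for all $A\ge0$. The sets $\Pi_\e\{N_\e\le A\}$ lie in a ball of $W^{1,p}(D)$, which is compact in $C(\overline D)$. So the unnormalized measures are finite and exponentially tight.

By Proposition~\ref{p:local} and the continuity of $\cG$, their exponential rate on small balls around $v$ tends to $\cI(v)+\cG(v)$. This gives the lower bound on open sets and, by a finite covering, the upper bound on compact sets. Exponential tightness extends the upper bound to closed sets and implies that sublevel sets are compact, as in \cite[Theorem~4.1.11 and Lemma~1.2.18]{DZ}. The functional is finite at affine maps with Jacobian larger than $J_*$. Applying both bounds to the whole space gives the limit of $\mathcal E_\e(\cG)$. It remains to divide by $Z_{\e,\cG}$.
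\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Apply Theorem~\ref{th:LDP} to the load $\cG(v)=(\max_\Gamma|v-\phi|-1)_+$. For $\delta<1$, both limits in $\e$ lie between the infima of $\cI$ over $\{\max_\Gamma|v-\phi|\le\delta\}$ and over $\{v=\phi\text{ on }\Gamma\}$. By compactness of sublevel sets, the first infimum tends to the second as $\delta\downarrow0$.
\end{proof}

\subsection{Properties of the energy densities}

\begin{proof}[Proof of Theorem~\ref{th:W}]
If $\rho(\F)>\rho_*$, then $\cB_r(\F,L)$ contains no separated configuration for large $L$. By Section~\ref{S4}, the statements on $\Phi$ follow once we show that $\Phi=\Phi_0$ is continuous on $\{\rho<\rho_*\}$.

\step1{Continuity}
Let $\rho(\F)<\rho_*$. Take $D=\bigcup_i(x_i+F_i^{-1}Q_1)$, with the $x_i$ far apart. Let $v_{\F'}$ be the map equal to $F'_i(\cdot-x_i)$ on the $i$-th component. Since $\Phi$ is bounded on the sets $\cK(M,\rho)$ with $\rho<\rho_*$,
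\[
\cI(v_{\F'})=|Q_1|\Phi(\F')+o(1)\qquad\text{as }\F'\to\F.
\]
By Proposition~\ref{p:local}, $\Phi$ is lower semicontinuous at $\F$.

For matrices $G$ near the identity, let $\phi(G):=\det G\;\Phi(G\F)$. If $\psi$ is a Lipschitz map whose gradient is uniformly close to the identity, then $\psi$ is bi-Lipschitz and $\cI(\psi\circ v_\F)=\int_{Q_1}\phi(\nabla\psi)$. Lower semicontinuity of $\cI$ along simple laminates shows that $\phi$ is rank-one convex near the identity. Being finite, it is continuous there. Hence $\Psi(\F/\tau)\to\Psi(\F)$ as $\tau\downarrow1$.

Applying \eqref{e.radial} to $\F/\tau$ now gives $\Psi_0(\F)\le\Psi(\F)$. Thus $\Phi=\Phi_0$, and this function is both lower and upper semicontinuous.

\step2{Properties of $\W$}
Let $D=Q_1$ and $v_F(x):=Fx$. Since $|Q_1|\W(F)=\cI(v_F)$, the function $\W$ is lower semicontinuous. It is infinite for $|\det F|<J_*$ by definition.

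If $|\det F|\ge J>J_*$, apply Lemma~\ref{l:disc} to $v_F$ with $\rho=1/J$, and move each particle by less than $s$. This gives $\cF^+_\delta(v_F)\le C_J(1+|F|^p)$ for all $\delta$, which is the upper bound in (i). If $\W(F)<\infty$, then \eqref{e.high} and \eqref{e.up2} show that $\cN_\e(v_F,\delta,A)\neq\emptyset$ for $A=C(\W(F)+C)$, all $\delta$ and small $\e$. By \eqref{e.coerc} and weak lower semicontinuity, $|F|^p\le CA$. This proves (i).

Let $v$ be as in (ii). Its periodic rescalings converge uniformly to $v_F$ and have the same integral of $\W$. They have positive Jacobian and affine boundary values. At almost every point, their number of preimages therefore equals the degree, which is at most one. So (ii) follows from \eqref{e.local} and the lower semicontinuity of $\cI$.

Finally, for radial potentials $\cF^\pm_\delta(Ov_F)=\cF^\pm_\delta(v_F)$, which gives (iii).
\end{proof}

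\section{The cost of overlap: Proof of Theorem~\ref{th:CN}}\label{S6}

Throughout this section $V\ge0$. Dropping the interactions between sheets gives $\Phi(\F)\ge\sum_i\Phi(F_i)$. We show that this inequality is strict.

\begin{proposition}\label{p:gap}
If $k\ge2$ and $\Phi(\F)<\infty$, then $\Phi(\F)>\sum_{i=1}^k\Phi(F_i)$.
\end{proposition}

\begin{proof}
Let $\F$ be $M$-bounded, with $\rho(\F)<\rho_*$ and $\Phi(\F)\le M$. We prove the inequality with a gap that depends only on $M$. The case $\rho(\F)=\rho_*$ then follows by considering $\tau\F$ as $\tau\downarrow1$.

Fix a large $r$, and a realization for which the cell limits for $\F$ and for each $F_i$ hold. Constants may depend on $M$, and $L$ is taken large depending on everything else. Write $\cL=\cL(\F,L)$ and $\cB=\cB_r(\F,L)$. Let $H_0$ be the energy on $\cL$ without the interactions between different sheets, and set
\[
Z:=\int_\cB e^{-\beta H}\dd u\ge e^{-CL^d},\qquad Z_0:=\int_\cB e^{-\beta H_0}\dd u=\prod_ie^{-\beta X_r(F_i,L)}.
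\]
We have to show that $Z_0\ge e^{cL^d}Z$.

\step1{Typical configurations}
Partition $\R^d$ into cubes of side $1/(2d)$. Let $\mathcal O(u)$ be the set of points of $\overline Q_{L-1/2}$ at distance at least $1$ from all particles of the first sheet. If $u\in\cB$ is separated, the second sheet lies in $\mathcal O(u)$. Call one of its particles \emph{tight} if the cube containing it meets $\mathcal O(u)$ in measure less than $\vartheta$.

Given the first sheet, the tight positions form a region that meets each unit cube in measure at most $C\vartheta$. We apply Lemma~\ref{l:tree} and sum over the possible sets of tight labels. The configurations in which at least half of the second sheet is tight then contribute at most $e^{CL^d}(C\vartheta)^{cL^d}$ to $Z$. We fix $\vartheta$ so that this is at most $Z/4$. By \eqref{e.Zup}, the configurations with $H>CL^d$ also contribute at most $Z/4$ if $C$ is large. We call the remaining separated configurations \emph{typical}.

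\step2{Movable sets}
Extend the first sheet by $u(x)=F_1x$ outside $\cL$, and define on that sheet
\[
\Lambda(x):=1+\max_{|z-x|\le R}|u(z)-u(x)|.
\]
For typical $u$ we have $\sum_{x\in\cL}\Lambda(x)^p\le CL^d$. The piecewise affine interpolation of the first sheet equals $F_1x$ far away, so it is onto $\R^d$. Every particle of the second sheet therefore has a \emph{partner} $x$ on the first sheet, such that it lies within $\Lambda(x)$ of $u(x)$.

By separation, $x$ is the partner of at most $C\Lambda(x)^d$ particles. Hence at most $C\Lambda_0^{d-p}L^d$ particles have a partner in $\cL$ with $\Lambda>\Lambda_0$. Of the others, only $O(L^{d-1})$ have a partner outside $\cL\setminus\partial\cL$. Since $p>d$, we can fix $\Lambda_0$ so that at least a quarter of the particles of the second sheet are not tight and have a partner in $\cL\setminus\partial\cL$ with $\Lambda\le\Lambda_0$.

Call a subset $S$ of the first sheet of $\cL\setminus\partial\cL$ \emph{movable} for a separated $u\in\cB$ if
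\begin{itemize}
\item each $x\in S$ satisfies $\Lambda(x)\le\Lambda_0$, and $u(x)$ is within $\Lambda_0$ of a particle of the second sheet that is not tight;
\item the points $u(x)$, $x\in S$, are at mutual distance larger than $2\Lambda_0+3$.
\end{itemize}
By a greedy selection among the partners, every typical $u$ has a movable set with at least $cL^d$ elements. Subsets of a movable set are movable. No two labels of a movable set are within distance $R$.

\step3{Creating overlaps}
Let $\cB_S$ be the set of $u\in\cB$ for which $S$ is exactly the set of labels of the first sheet at distance less than $1$ from the second sheet. The sets $\cB_S$ are disjoint. We claim that
\begin{equation}\label{e.move}
\int_{\cB_S}e^{-\beta H_0}\dd u\ge c^{|S|}\int_{\{S\text{ movable}\}}e^{-\beta H}\dd u.
\end{equation}
Fix the values $u'$ outside $S$, and suppose that $S$ is movable for some extension $u$ of $u'$. In any such extension, each $x\in S$ lies within $\Lambda_0$ of $u'(x+e_1)$. The integral over $u|_S$ on the right is therefore at most $C^{|S|}e^{-\beta H(\cL\setminus S,u')}$.

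Now choose one such extension. Move each $x\in S$ to an arbitrary point of $\mathcal O(u)$ in the cube of the particle associated with it. This gives a set of volume at least $\vartheta^{|S|}$. The first sheet remains separated, the new configurations belong to $\cB_S$, and they satisfy $H_0\le H(\cL\setminus S,u')+C|S|$. Integrating over $u'$ proves \eqref{e.move}.

Summing over $S$ and keeping only typical configurations, we conclude that
\[
Z_0\ge\int_\cB e^{-\beta H}\sum_{S\text{ movable}}c^{|S|}\dd u\ge\tfrac12(1+c)^{cL^d}Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:CN}]
We prove the three statements in turn.

\step1{Proof of (i)}
If $\cI(v)<\infty$, the area formula gives
\[
\int_D\W(\nabla v)\dd x=\int_{\R^d}\sum_{x\in v^{-1}(y)}\Phi(\nabla v(x))\dd y.
\]
The claim follows from Proposition~\ref{p:gap}.

\step2{Proof of (ii)}
By (i) and \eqref{e.local}, the functionals $\cI+\cG$ and $\int_D\W(\nabla\cdot)+\cG$ have the same minimum. The minimizers of the first are exactly the a.e.\ injective minimizers of the second. Convergence and concentration then follow from Theorem~\ref{th:LDP}.

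For a uniform traction, the divergence theorem gives
\[
\int_D\W(\nabla v)+\cG_P(v)=\int_D\big(\W(\nabla v)-P:\nabla v\big)+\Big|\int_Dv\Big|.
\]
By Theorem~\ref{th:W}, the function $\W(F)-P:F$ attains its minimum at an invertible matrix. The corresponding affine map with mean zero is an injective minimizer.

\step3{Proof of (iii)}
The argument is close to those used for mappings of finite distortion \cite{HK}, but the sign of the Jacobian is not known in advance. Suppose that $v$ equals a constant $y$ on a continuum in $D$ that is not a point. For small $h$, choose $\lceil c/h\rceil$ disjoint balls of radius $h$ centred on it. Their total volume tends to zero, so at least half of them satisfy $\int_B|\nabla v|^p=o(h)$. By Morrey's inequality, $v$ maps these balls into a ball around $y$ of radius $o(h^{1-(d-1)/p})$. The density bound yields
\[
h^{d-1}=o\big(h^{d-d(d-1)/p}\big),
\]
which is impossible for $p\ge d(d-1)$.

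Every $x\in D$ therefore has arbitrarily small open neighbourhoods $G\Subset D$ with $v(x)\notin v(\partial G)$. Let $B$ be a ball around $v(x)$ disjoint from $v(\partial G)$. The degree of $v|_G$ is constant on $B$. At regular values it is the sum of the signs of the Jacobian over the preimages. By the density bound, almost every point of the open set $G\cap v^{-1}(B)$ is the only preimage of a regular value. Hence the degree is $1$ or $-1$, and it equals the sign of $\det\nabla v$ almost everywhere near $x$. In particular $B\subset v(G)$.

Thus $v$ is open. An open map that is a.e.\ injective is injective, so $v$ is a homeomorphism onto its image. The sign of the Jacobian is locally constant, and hence constant because $D$ is connected. Finally, $|\det\nabla v|\ge J_*$ a.e.\ by \eqref{e.local} and Theorem~\ref{th:W}(i).
\end{proof}

\end{document}
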